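\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\cpct}{\operatorname{Cap}}

\title{\textbf{A short proof of the homogenization theorem\\ for the random Neumann sieve}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ba\c{s}tu\u{g}'s theorem on the almost sure homogenization of a Neumann sieve in $\R^N$ generated by a stationary marked point process whose radii have a finite moment of order $N-2$. The holes are never divided into isolated ones and clusters. The result follows from the ergodic theorem for one integrable random field and two elementary energy estimates.
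\end{abstract}

\section{Introduction}

This article concerns the limit, as $\eps \to 0$, of the problems
\begin{equation} \label{eq:sieve}
\begin{cases}
-\Delta u_\eps = f & \text{in } U_\eps := U^+ \cup U^- \cup T_\eps, \\
u_\eps = 0 & \text{on } \partial U, \\
\partial_N u_\eps = 0 & \text{on each side of } U^0 \setminus T_\eps.
\end{cases}
\end{equation}
Here the hyperplane $\Sigma = \{x_N = 0\}$ cuts a bounded open set $U \subset \R^N$, $N \ge 3$, into two parts $U^\pm$ and a cross-section $U^0$. The two parts communicate through a union $T_\eps \subset U^0$ of discs with centers $\eps y$ and radii $\eps^{(N-1)/(N-2)} \rho$, where $(y, \rho)$ runs through a stationary marked point process. The discs are allowed to overlap.

The model goes back to S\'anchez-Palencia \cite{SP}, and the periodic case was settled by Attouch, Damlamian, Murat and Picard \cite{D, M, P}. Ba\c{s}tu\u{g} \cite[Theorem 3.1]{B1} treated the random case, assuming only finite intensity and a finite mean of $\rho^{N-2}$. He showed that $u_\eps$ converges almost surely to the solution of Poisson's equation in $U^+ \cup U^-$ with the transmission condition
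\[
\partial_N u^+ = \partial_N u^- = \gamma \, (u^+ - u^-) \quad \text{on } U^0,
\]
where $4\gamma$ is the mean capacity of the holes per unit area. Our purpose is to give a simpler proof of this theorem under the same hypotheses.

The proof in \cite{B1} follows the strategy of Giunti, H\"ofer and Vel\'azquez \cite{GHV}. The holes are sorted into isolated ones and clusters, and thinned processes are used to show that the clusters have vanishing capacity. Oscillating test functions are then assembled from a cell problem and shown to be asymptotically minimal. A decomposition of this kind also underlies the later work on thin sieves \cite{B2} and on holes of general shape \cite{S}. It is present as well in the variational treatments of Scardia, Zemas and Zeppieri \cite{SZZ} and of Deangelis, Focardi and Zeppieri \cite{DFZ}. The last paper, on fractional obstacle problems, is the closest to ours in method. It shortens the decomposition considerably, and combines it with Palm measures of thinned processes and a version of the joining lemma of \cite{AB}.

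Our argument needs no decomposition, thinning, cell problem or joining lemma. It has three steps.
\begin{enumerate}[label=(\arabic*)]
\item We spread the capacity of each hole uniformly over a disc reaching at most halfway to the nearest other center. This gives a function $g_\eps$ on $\Sigma$, the rescaling of a single stationary field. The field is integrable however close the centers come, because spreading preserves mass. By the ergodic theorem, $g_\eps$ converges weakly in $L^1$. Nothing else about the process is used.
\item For the lower bound on the energy, we sum a Poincar\'e inequality over all holes. Its constant is optimal up to a factor controlled by $\eps g_\eps$. Since $\eps g_\eps \to 0$ in $L^1$, this factor disappears by Fatou's argument.
\item For the upper bound, we take the maximum of rescaled copies of one nearly optimal potential, one copy for each hole. Overlaps can only lower its energy.
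\end{enumerate}

The individual tools are known. The scheme of matching energy bounds is that of $\Gamma$-convergence, applied to periodic sieves in \cite{A}. The truncated nearest-neighbor radius is taken from \cite{GHV, B1}. Conditions on capacity densities and on the mutual distances of holes go back to Marchenko and Khruslov \cite{MK}; see also \cite{CM}, and \cite{I} for piecewise constant densities. The inequality in step (2) is a capacitary Poincar\'e inequality of the type found in \cite{Maz, RT}. Step (3) is the usual proof that capacity is subadditive, a property which \cite{GHV, B1} apply to the clusters. Our contribution is the observation that weak $L^1$ convergence of $g_\eps$ suffices for both bounds, so that all holes can be treated alike.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the probabilistic background. In Section \ref{sec:main} we state the homogenization theorem and deduce it from the two energy bounds, Theorem \ref{thm:bounds}. Section \ref{sec:density} introduces $g_\eps$, Section \ref{sec:local} contains the estimates near the holes, and Section \ref{sec:proof} proves Theorem \ref{thm:bounds}. Two standard facts from probability are checked in the appendix.

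\section{Preliminaries} \label{sec:prelim}

\subsection{Marked point processes}

We use the framework of \cite{B1, DVJ}. Let $d = N-1$, and write $|A|$ for the Lebesgue measure of $A \subset \R^d$. Let $\mathbb{M}$ be the collection of sets $Y \subset \R^d \times (0, \infty)$ in which distinct elements $(y,\rho)$ have distinct centers $y$, and in which only finitely many centers lie in any bounded set. It carries the $\sigma$-algebra generated by the maps $Y \mapsto \card(Y \cap E)$, with $E$ Borel. The shifts are $\tau_x Y := \{(y - x, \rho) : (y, \rho) \in Y\}$.

A \emph{marked point process} is a random element $M$ of $\mathbb{M}$ on a probability space $(\Omega, \mathcal{F}, \mathbb{P})$. It is \emph{stationary} if $\tau_x M$ has the law of $M$ for every $x$. It has \emph{finite intensity} if the expected number of centers in each bounded set is finite. We denote by $\mathcal{J}$ the $\sigma$-algebra of events $\{M \in \mathcal{A}\}$ which coincide almost surely with $\{\tau_x M \in \mathcal{A}\}$ for each $x$.

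Let $M$ be stationary with finite intensity. There are a finite measure $\lambda$ and a $\mathcal{J}$-measurable random measure $\xi$, both on $(0, \infty)$, such that
\begin{equation} \label{eq:xi}
\E\Big[\sum_{(y, \rho) \in M, \, y \in A} \psi(\rho) \,\Big|\, \mathcal{J}\Big] = |A| \int_0^\infty \psi \, d\xi, \qquad \E \int_0^\infty \psi \, d\xi = \int_0^\infty \psi \, d\lambda
\end{equation}
for bounded Borel sets $A$ and Borel functions $\psi \ge 0$; see \cite[Lemma 12.2.III]{DVJ}. These measures serve only to express the hypothesis and the constant in the main theorem.

\subsection{The ergodic theorem}

We need the ergodic theorem in the form customary in homogenization; see \cite[Theorem 7.2]{JKO}. Section \ref{ssec:ergodic} recalls how it follows from the version for convex averaging sets.

\begin{theorem} \label{thm:ergodic}
Let $M$ be stationary, and let $G : \mathbb{M} \to [0, \infty)$ be measurable with $\E[G(M)] < \infty$. Almost surely, as $\eps \to 0$, the functions $x \mapsto G(\tau_{x/\eps} M)$ converge to the constant $\E[G(M) \,|\, \mathcal{J}]$ weakly in $L^1(K)$ for every bounded Borel set $K \subset \R^d$.
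\end{theorem}

\section{Statement of the main result} \label{sec:main}

\subsection{Notation}

We write $x = (x', x_N)$ and identify $\Sigma$ with $\R^{N-1}$. For $A \subset \R^N$, let $A^\pm := A \cap \{\pm x_N > 0\}$ and $A^0 := A \cap \Sigma$. For $x \in \Sigma$, the disc $B(x, r)^0$ is denoted by $D(x, r)$, and $\kappa := |D(0, 1)|$. The capacity of the unit disc is
\[
\sigma := \cpct(D(0,1), \R^N) = \inf \big\{ \|\nabla \zeta\|^2 : \zeta \in H^1(\R^N), \ \zeta = 1 \text{ on } D(0, 1) \big\}.
\]
Here and below, $\|\cdot\|$ is the norm of $L^2(\R^N)$, and values on $\Sigma$ are traces. By scaling, $D(x, a)$ has capacity $\sigma a^{N-2}$. Constants $C$ depend only on $N$.

Let $X := H^1(\R^N \setminus \Sigma)$. For $v \in X$, the gradient is taken off $\Sigma$. The symbols $v^\pm$ denote the restrictions of $v$ to the two half-spaces, and also their traces. The jump of $v$ is $[v] := v^+ - v^-$. We use freely that $H^1$ is closed under maxima, minima and products of bounded functions, and that traces respect these operations.

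\subsection{Main result}

Let $U \subset \R^N$ be a bounded open set such that $U^+$ and $U^-$ have Lipschitz boundary, and let $f \in L^2(U)$. Given a marked point process $M$ on $\Sigma$, put
\[
T_\eps(\omega) := U^0 \cap \bigcup_{(y, \rho) \in M(\omega), \ \eps y \in U^0} D\big(\eps y, \eps^{\frac{N-1}{N-2}} \rho\big).
\]
It is convenient to extend all functions by zero outside $U$. Define
\begin{align*}
H &:= \{v \in X : v = 0 \text{ a.e.\ outside } U, \ v^\pm = 0 \text{ a.e.\ on } \Sigma \setminus U^0\}, \\
V_\eps(\omega) &:= \{v \in H : [v] = 0 \text{ a.e.\ on } T_\eps(\omega)\}.
\end{align*}
By the Gauss--Green formula in $U^\pm$, the space $H$ consists of the pairs $v^\pm \in H^1(U^\pm)$ with zero trace on $\partial U^\pm \cap \partial U$. Likewise, $V_\eps$ is the space of functions in $H^1(U_\eps)$ with zero trace on $\partial U$. Integration in $x_N$ gives Poincar\'e's inequality on $H$, so $\|\nabla v\|$ is an equivalent norm there. The traces $H \to L^2(\Sigma)$ are compact, since all supports lie in a fixed ball.

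The weak solution $u_\eps \in V_\eps$ of \eqref{eq:sieve} is defined by $\int \nabla u_\eps \cdot \nabla \varphi \, dx = \int_U f \varphi \, dx$ for all $\varphi \in V_\eps$. Equivalently, it is the minimizer over $V_\eps$ of
\[
J(v) := \|\nabla v\|^2 - 2 \int_U f v \, dx.
\]

\begin{theorem}[Ba\c{s}tu\u{g} \cite{B1}] \label{thm:main}
Let $M$ be a stationary marked point process on $\R^{N-1}$ with finite intensity and $\int_0^\infty \rho^{N-2} \, d\lambda(\rho) < \infty$. Set
\[
m(\omega) := \int_0^\infty \rho^{N-2} \, d\xi(\omega, \rho), \qquad \gamma(\omega) := \frac{\sigma}{4} \, m(\omega).
\]
For almost every $\omega$, we have $u_\eps \rightharpoonup u^\pm$ in $H^1(U^\pm)$ as $\eps \to 0$, where $u$ is the unique element of $H$ such that
\begin{equation} \label{eq:limit}
\int_{U^\pm} \nabla u^\pm \cdot \nabla \varphi \, dx = \int_{U^\pm} f \varphi \, dx \mp \gamma(\omega) \int_{U^0} (u^+ - u^-) \varphi \, dx'
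\end{equation}
for all $\varphi \in H^1(U^\pm)$ with zero trace on $\partial U^\pm \cap \partial U$.
\end{theorem}

\begin{remark}
In \cite{B1}, the hyperplane is taken transversal to $\partial U$ and the Dirichlet part of $\partial U^\pm$ is written as $(\partial U)^\pm$. This is the same condition as ours, unless $\partial U \cap \Sigma$ has positive area. In that degenerate case $u_\eps$ vanishes on the flat part too, and the limit problem must retain this condition, as ours does.
\end{remark}

The theorem is a consequence of the following two bounds.

\begin{theorem} \label{thm:bounds}
Under the hypotheses of Theorem \ref{thm:main}, for almost every $\omega$ the following hold along every sequence $\eps \to 0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v_\eps \in V_\eps$ and $v_\eps \rightharpoonup v$ in $H$, then
\[
\liminf_{\eps \to 0} \|\nabla v_\eps\|^2 \ge \|\nabla v\|^2 + \gamma \int_{U^0} [v]^2 \, dx'.
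\]
\item For every $v \in H$,
\[
\limsup_{\eps \to 0} \, \min_{V_\eps} J \le J(v) + \gamma \int_{U^0} [v]^2 \, dx'.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix such an $\omega$, and put $J_\gamma(v) := J(v) + \gamma \int_{U^0} [v]^2 \, dx'$. Since $J(u_\eps) \le J(0) = 0$, the family $(u_\eps)$ is bounded in $H$. If $u$ is its weak limit along a sequence $\eps \to 0$, then (i) and (ii) give
\[
J_\gamma(u) \le \liminf_{\eps \to 0} J(u_\eps) \le J_\gamma(v) \quad \text{for all } v \in H.
\]
Thus $u$ is the unique minimizer of the strictly convex functional $J_\gamma$, and the whole family converges. The minimizer is characterized by
\[
\int \nabla u \cdot \nabla \varphi \, dx + \gamma \int_{U^0} [u] [\varphi] \, dx' = \int_U f \varphi \, dx \quad \text{for all } \varphi \in H.
\]
Taking $\varphi$ equal to zero on one side of $\Sigma$ shows that this is \eqref{eq:limit}.
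\end{proof}

\section{The capacity density of the perforations} \label{sec:density}

For $Y \in \mathbb{M}$ and $y \in \Sigma$, let
\[
r_Y(y) := \min \Big\{ 1, \ \tfrac12 \inf \big\{ |y - \tilde y| : (\tilde y, \tilde \rho) \in Y, \ \tilde y \ne y \big\} \Big\}.
\]
This number is positive by local finiteness, and the balls $B(y, r_Y(y))$, $(y, \rho) \in Y$, are pairwise disjoint. Given $\omega$ and $\eps \in (0, 1]$, we list the elements of $M(\omega)$ as $(y_i, \rho_i)$ and write
\[
x_i := \eps y_i, \qquad a_i := \eps^{\frac{N-1}{N-2}} \rho_i, \qquad r_i := \eps \, r_{M(\omega)}(y_i) \le \eps, \qquad D_i := D(x_i, r_i).
\]
We do not assume that $a_i < r_i$. The \emph{capacity density} is
\begin{equation} \label{eq:g}
g_\eps := \sum_i \frac{a_i^{N-2}}{|D_i|} \one_{D_i}, \qquad \text{so that} \quad \int_{D_i} g_\eps \, dx' = a_i^{N-2}.
\end{equation}
The holes that make up $T_\eps$ are indexed by the finite set $I_\eps := \{i : x_i \in U^0\}$.

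\begin{proposition} \label{pr:density}
Almost surely, $m < \infty$ and $g_\eps \rightharpoonup m$ in $L^1(K)$ for every bounded Borel set $K \subset \Sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:xi}, $\E[m] = \int_0^\infty \rho^{N-2} \, d\lambda < \infty$. We have $g_\eps(x) = G(\tau_{x/\eps} M)$, where
\[
G(Y) := \sum_{(y, \rho) \in Y} \frac{\rho^{N-2}}{\kappa \, r_Y(y)^{N-1}} \one_{\{|y| < r_Y(y)\}}
\]
is measurable (Section \ref{ssec:meas}). In the function $g_1$, the mass $\rho_i^{N-2}$ lies within distance $1$ of $y_i$. Hence, for $R > 1$,
\[
\sum_{|y_i| < R - 1} \rho_i^{N-2} \le \int_{D(0, R)} G(\tau_x M) \, dx' \le \sum_{|y_i| < R + 1} \rho_i^{N-2}.
\]
Multiply by $\one_A$, with $A \in \mathcal{J}$, and take expectations. Stationarity and \eqref{eq:xi} give
\[
(R - 1)^{N-1} \, \E[m \one_A] \le R^{N-1} \, \E[G(M) \one_A] \le (R + 1)^{N-1} \, \E[m \one_A].
\]
Letting $R \to \infty$, we find that $G(M)$ is integrable and $\E[G(M) \,|\, \mathcal{J}] = m$. Now apply Theorem \ref{thm:ergodic}.
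\end{proof}

From here on we fix an $\omega$ as in Proposition \ref{pr:density} and a sequence $\eps \to 0$; the rest of the proof is deterministic. We also fix a disc $K \subset \Sigma$ containing all points of $\Sigma$ within distance $1$ of $U^0$. A weakly convergent sequence in $L^1(K)$ is bounded and uniformly integrable, by the Dunford--Pettis theorem. Since $|D_i| \le \kappa \eps^{N-1}$, it follows from \eqref{eq:g} that
\begin{equation} \label{eq:small}
\alpha_\eps := \max_{i \in I_\eps} a_i \to 0.
\end{equation}
Maxima over the empty set are understood to be zero.

\section{Estimates near the perforations} \label{sec:local}

\subsection{The energy around one hole}

\begin{lemma} \label{lm:hole}
There is a nonincreasing function $\theta : [0, \infty) \to [0, 1]$, depending only on $N$, with $\theta(t) \to 1$ as $t \to 0$ and with the following property. If $x \in \Sigma$, $a, r > 0$, and $v \in X$ satisfies $[v] = 0$ a.e.\ on $D(x, a)$, then
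\[
\int_{B(x, r)} |\nabla v|^2 \, dx \ge \frac{\sigma}{4} \, \theta\Big(\frac{a}{r}\Big) \frac{a^{N-2}}{|D(x, r)|} \int_{D(x, r)} [v]^2 \, dx'.
\]
\end{lemma}

\begin{proof}
Set $\theta(0) := 1$ and $\theta := 0$ on $[1, \infty)$. By scaling, it remains to treat the unit ball $B = B(0, 1)$ and $a = t \in (0,1)$. The function
\[
z(x) := v(x', |x_N|) - v(x', -|x_N|)
\]
belongs to $H^1(B)$, has trace $[v]$ on $B^0$, and satisfies $\|\nabla z\|_{L^2(B)} \le 2 \|\nabla v\|_{L^2(B)}$. Let $c$ be its mean over $B$. With $2^* = 2N/(N-2)$, the Sobolev--Poincar\'e and trace inequalities give
\begin{equation} \label{eq:poincare}
\|z - c\|_{L^{2^*}(B)} + \|z - c\|_{L^2(B^0)} \le C \|\nabla z\|_{L^2(B)}.
\end{equation}
The cutoff $\chi(x) := \min\{1, \log |x| / \log t\}$ equals $1$ on $B(0, t)$, vanishes on $\partial B$, and has $\|\nabla \chi\|_{L^N(B)} = C |\log t|^{(1-N)/N}$. Therefore $\chi (c - z) \in H_0^1(B)$ equals $c$ on $D(0, t)$. By the definition of capacity, H\"older's inequality and \eqref{eq:poincare},
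\begin{align*}
(\sigma t^{N-2})^{1/2} |c| \le \|\nabla (\chi (c - z))\|_{L^2(B)} &\le \|\nabla z\|_{L^2(B)} + \|\nabla \chi\|_{L^N(B)} \|z - c\|_{L^{2^*}(B)} \\
&\le \big(1 + C |\log t|^{\frac{1-N}{N}}\big) \|\nabla z\|_{L^2(B)}.
\end{align*}
Also, $\kappa^{-1/2} \|z\|_{L^2(B^0)} \le |c| + C \|\nabla z\|_{L^2(B)}$ by \eqref{eq:poincare}. Together these yield
\[
\Big(\frac{\sigma t^{N-2}}{\kappa}\Big)^{1/2} \|z\|_{L^2(B^0)} \le \big(1 + C |\log t|^{\frac{1-N}{N}} + C t^{\frac{N-2}{2}}\big) \|\nabla z\|_{L^2(B)}.
\]
Let $\theta(t)$ be the inverse square of the bracket on the right.
\end{proof}

\subsection{The test functions}

Let $\mathcal{C} \subset X$ be the set of $h$ such that each of $h^+$ and $h^-$ is the restriction of a nonnegative function in $C_c^\infty(\R^N)$.

\begin{lemma} \label{lm:test}
Let $\eta > 0$. There are $R > 0$ and functions $w_\eps \in H^1(\R^N)$ such that $0 \le w_\eps \le 1$, $w_\eps = 1$ on $T_\eps$, $w_\eps = 0$ where $|x_N| > R \alpha_\eps$, and
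\[
\limsup_{\eps \to 0} \|h \nabla w_\eps\|^2 \le \frac{(\sigma + \eta) m}{2} \int_\Sigma \big( (h^+)^2 + (h^-)^2 \big) \, dx' \quad \text{for all } h \in \mathcal{C}.
\]
\end{lemma}

\begin{proof}
Choose $\zeta \in H^1(\R^N)$ with $\zeta = 1$ on $D(0, 1)$ and $\|\nabla \zeta\|^2 < \sigma + \eta$. After cutting off far from the origin, truncating, and averaging with its reflection, we may assume that $\zeta$ is supported in a ball $B(0, R)$, takes values in $[0, 1]$, and is even in $x_N$. Put
\[
\zeta_i(x) := \zeta\Big(\frac{x - x_i}{a_i}\Big), \qquad w_\eps := \max_{i \in I_\eps} \zeta_i.
\]
The first three properties are immediate, and $|\nabla w_\eps|^2 \le \sum_{i \in I_\eps} |\nabla \zeta_i|^2$ almost everywhere.

Let $\delta_\eps$ be the modulus of continuity of $(h^+)^2$ at distance $R \alpha_\eps + \eps$. It tends to zero by \eqref{eq:small}. For $i \in I_\eps$, each value of $(h^+)^2$ on $B(x_i, R a_i)^+$ exceeds each of its values on $D_i$ by at most $\delta_\eps$. So \eqref{eq:g} gives
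\[
\int_{\{x_N > 0\}} h^2 |\nabla \zeta_i|^2 \, dx \le \frac{\sigma + \eta}{2} \, a_i^{N-2} \sup_{B(x_i, R a_i)^+} h^2 \le \frac{\sigma + \eta}{2} \int_{D_i} g_\eps \big( (h^+)^2 + \delta_\eps \big) \, dx'.
\]
The discs $D_i$, $i \in I_\eps$, are disjoint subsets of $K$. Sum over $i$ and use $g_\eps \rightharpoonup m$ in $L^1(K)$. The lower half-space is handled in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds}} \label{sec:proof}

\begin{proof}[Proof of \textup{(i)}]
Pass to a subsequence along which the lower limit is a limit. The traces are compact and $(g_\eps)$ is bounded in $L^1(U^0)$. We may therefore also assume that $[v_\eps] \to [v]$ and $\eps g_\eps \to 0$ a.e.\ on $U^0$.

Let $i \in I_\eps$. The jump $[v_\eps]$ vanishes on $T_\eps$ and on $\Sigma \setminus U^0$, hence on all of $D(x_i, a_i)$. On $D_i$ we have
\[
(a_i / r_i)^{N-2} = \kappa \, r_i \, g_\eps \le \kappa \, \eps \, g_\eps.
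\]
Apply Lemma \ref{lm:hole} in the disjoint balls $B(x_i, r_i)$, $i \in I_\eps$, and sum. Since $\theta$ is nonincreasing,
\[
\int_{\{|x_N| < \eps\}} |\nabla v_\eps|^2 \, dx \ge \frac{\sigma}{4} \int_{U^0} g_\eps F_\eps \, dx', \qquad
F_\eps := \one_{\{\dist(\cdot, \Sigma \setminus U^0) > \eps\}} \, \theta\big( (\kappa \eps g_\eps)^{\frac{1}{N-2}} \big) [v_\eps]^2.
\]
The indicator is there to discard the discs $D_i$ with $i \notin I_\eps$.

We have $F_\eps \to [v]^2$ a.e.\ on $U^0$. Hence the bounded functions $F^k := \min\{k, \inf_{\eps < 1/k} F_\eps\}$ increase to $[v]^2$ a.e.\ as $k \to \infty$. By Proposition \ref{pr:density} and monotone convergence,
\[
\liminf_{\eps \to 0} \int_{U^0} g_\eps F_\eps \, dx' \ge \sup_k \, \lim_{\eps \to 0} \int_{U^0} g_\eps F^k \, dx' = m \int_{U^0} [v]^2 \, dx'.
\]
Finally, $\one_{\{|x_N| \ge \eps\}} \nabla v_\eps \rightharpoonup \nabla v$ in $L^2$, so the energy outside the slab has lower limit at least $\|\nabla v\|^2$. Adding the two contributions proves (i).
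\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $\ell := \limsup_{\eps \to 0} \min_{V_\eps} J$. Let $v \in H$ and $\phi \in C_c^\infty(U)$, and set $q := v - \phi \in H$.

Suppose first that $|q| \le h$ for some $h \in \mathcal{C}$. With $w_\eps$ from Lemma \ref{lm:test}, define $v_\eps := v - w_\eps q \in H$. Both traces of $v_\eps$ equal $\phi$ on $T_\eps$, so $v_\eps \in V_\eps$. By \eqref{eq:small} and dominated convergence, $v_\eps \to v$ in $L^2$. In the identity
\[
\nabla v_\eps = (\nabla v - w_\eps \nabla q) - q \nabla w_\eps,
\]
the bracket tends to $\nabla v$ in $L^2$ for the same reason. The last term is bounded in $L^2$ and supported in a shrinking slab, so it tends weakly to zero. Thus
\[
J(v_\eps) = J(v) + \|q \nabla w_\eps\|^2 + o(1) \le J(v) + \|h \nabla w_\eps\|^2 + o(1).
\]
Using Lemma \ref{lm:test} and then letting $\eta \to 0$, we obtain
\begin{equation} \label{eq:upper}
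\ell \le J(v) + 2 \gamma \int_\Sigma \big( (h^+)^2 + (h^-)^2 \big) \, dx'.
\end{equation}

For general $v$, choose $h_k \in \mathcal{C}$ with $h_k \to |q|$ in $X$, by reflecting and mollifying each half of $|q|$. Put $q_k := \max\{-h_k, \min\{q, h_k\}\}$. Then $|q_k| \le h_k$, and $q_k \in H$ because $|q_k| \le |q|$. Moreover $|q - q_k| = \max\{|q| - h_k, 0\}$, so that $\|q - q_k\|_X \le \big\| |q| - h_k \big\|_X \to 0$. Apply \eqref{eq:upper} to $\phi + q_k$ and $h_k$, and let $k \to \infty$. This gives
\[
\ell \le J(v) + 2 \gamma \int_{U^0} \big( (v^+ - \phi)^2 + (v^- - \phi)^2 \big) \, dx'.
\]
The traces of functions in $C_c^\infty(U)$ are dense in $L^2(U^0)$, so we may let $\phi$ tend to $(v^+ + v^-)/2$ in that space. The last term then tends to $\gamma \int_{U^0} [v]^2 \, dx'$, which proves (ii).
\end{proof}

\begin{remark}
The exceptional null set comes from Proposition \ref{pr:density}, so it depends neither on $U$ nor on $f$. The Lipschitz assumption was used only to describe $H$ and $V_\eps$ in terms of traces on $\partial U$. With these spaces as defined above, the proof applies to every bounded open set $U$.
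\end{remark}

\section{Appendix}

\subsection{Derivation of Theorem \ref{thm:ergodic}} \label{ssec:ergodic}

Write $\overline{G} := \E[G(M) \,|\, \mathcal{J}]$ and $g_\eps(x) := G(\tau_{x/\eps} M)$. The multiparameter ergodic theorem \cite[Proposition 12.2.II]{DVJ} states that
\[
\frac{1}{|C_n|} \int_{C_n} G(\tau_x M) \, dx \to \overline{G} \quad \text{almost surely}
\]
for every increasing sequence of bounded convex sets $C_n \subset \R^d$ whose inradii tend to infinity.

Take $C_n = nQ$, where $Q$ is a closed box with a vertex at the origin. This gives $\int_Q g_\eps \, dx \to |Q| \overline{G}$ along $\eps = 1/n$, and then for all $\eps \to 0$ because $G \ge 0$. By inclusion and exclusion, the same holds, off a single null set, for all boxes with rational vertices. Apply this also to $G_k := \max\{G - k, 0\}$, $k \in \mathbb{N}$, and note that $\overline{G_k} \to 0$ almost surely.

Let $A$ be a Borel subset of a rational box $Q$, and let $A' \subset Q$ be a finite union of rational boxes. Since $G \le k + G_k$,
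\[
\limsup_{\eps \to 0} \Big| \int_A g_\eps \, dx - |A| \, \overline{G} \Big| \le (k + \overline{G}) \, |A \triangle A'| + |Q| \, \overline{G_k}.
\]
Letting $|A \triangle A'| \to 0$ and then $k \to \infty$ shows that the left side is zero. As simple functions are dense in $L^\infty(Q)$, weak convergence in $L^1(Q)$ follows.

\subsection{Measurability} \label{ssec:meas}

Let $Z$ be a measurable space, and let $\Phi \ge 0$ be measurable on $Z \times \R^d \times (0, \infty)$. Then
\[
(z, Y) \mapsto \sum_{(y, \rho) \in Y} \Phi(z, y, \rho)
\]
is measurable. For indicators of product sets this is the definition of the $\sigma$-algebra on $\mathbb{M}$. The general case follows from the monotone class theorem, after restricting $y$ to bounded sets.

This shows that $(x, Y) \mapsto \tau_x Y$ is measurable. It also shows that $(y, Y) \mapsto r_Y(y)$ is measurable: for $0 < s \le 1$, we have $r_Y(y) < s$ exactly when the number of $(\tilde y, \tilde \rho) \in Y$ with $0 < |\tilde y - y| < 2s$ is positive. A last application, with $Z = \mathbb{M}$ and $z = Y$, gives the measurability of the function $G$ of Section \ref{sec:density}.

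\begin{thebibliography}{99}

\bibitem{A} N. Ansini, \emph{The nonlinear sieve problem and applications to thin films}, Asymptot. Anal. 39 (2004), 113--145.

\bibitem{AB} N. Ansini and A. Braides, \emph{Asymptotic analysis of periodically-perforated nonlinear media}, J. Math. Pures Appl. 81 (2002), 439--451.

\bibitem{B1} M. Ba\c{s}tu\u{g}, \emph{Homogenization of the random Neumann sieve problem under minimal assumptions on the size of the perforations}, arXiv:2512.14384 (2025).

\bibitem{B2} M. Ba\c{s}tu\u{g}, \emph{Combined effect of homogenization and dimension-reduction in the random Neumann sieve problem}, arXiv:2604.15183 (2026).

\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes, Vol. II}, 2nd ed., Springer, 2008.

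\bibitem{D} A. Damlamian, \emph{Le probl\`eme de la passoire de Neumann}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 427--450.

\bibitem{DFZ} F. Deangelis, M. Focardi and C. I. Zeppieri, \emph{Stochastic homogenization of fractional obstacle problems}, arXiv:2604.09896 (2026).

\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations 43 (2018), 1377--1412.

\bibitem{I} H. Ishida, \emph{Inverse homogenization problem for the Dirichlet problem for Poisson equation for $W^{-1,\infty}$ potential}, arXiv:2310.08911 (2023).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

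\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{M} F. Murat, \emph{The Neumann sieve}, Nonlinear Variational Problems (Isola d'Elba, 1983), Res. Notes in Math. 127, Pitman, 1985, 24--32.

\bibitem{P} C. Picard, \emph{Analyse limite d'\'equations variationnelles dans un domaine contenant une grille}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 293--326.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{SP} E. S\'anchez-Palencia, \emph{Boundary value problems in domains containing perforated walls}, Coll\`ege de France Seminar, Vol. III, Res. Notes in Math. 70, Pitman, 1982, 309--325.

\bibitem{S} N. Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579 (2026).

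\bibitem{SZZ} L. Scardia, K. Zemas and C. I. Zeppieri, \emph{Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations}, Probab. Theory Relat. Fields (2024), doi:10.1007/s00440-024-01320-1.

\end{thebibliography}

\end{document}
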